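# A short proof of the Boyland–Golé stability theorem for Lagrangian systems on hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyland and Golé proved that the geodesic flow of a closed hyperbolic manifold persists in every convex, complete, superquadratic, time-periodic Lagrangian system. Every geodesic is shadowed by arbitrarily fast minimizers, and such minimizers form compact invariant sets semiconjugate to the geodesic flow. We give a short proof whose only variational input is Tonelli's theorem. We let the travel time range over the integers and charge a fixed price per unit of time. A single comparison with a geodesic then gives all the a priori estimates. The proof needs only superlinear growth, and it also works in variable negative curvature.

## 1. Introduction

Let $M$ be a closed hyperbolic manifold with universal cover $\mathbb H^n$, and let $g_t$ be the geodesic flow on unit tangent vectors. Let $L:TM\times\mathbb R/\mathbb Z\to\mathbb R$ be a $C^2$ Lagrangian satisfying Mather's hypotheses:

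- **Convexity:** $\partial^2L/\partial v^2$ is positive definite.
- **Superlinearity:** $L(x,v,t)/|v|\to\infty$ uniformly as $|v|\to\infty$.
- **Completeness:** the Euler–Lagrange flow $\phi_t$ on $TM\times\mathbb R/\mathbb Z$ is defined for all time.

We use the same letters for the lifts of these objects to $\mathbb H^n$. The action of an absolutely continuous curve $\gamma:[a,b]\to\mathbb H^n$ is $A(\gamma)=\int_a^bL(\gamma,\dot\gamma,t)\,dt$. A curve is a *minimizer* if, on each compact subinterval of its domain, it has least action among curves on that interval with the same endpoints.

**Theorem.** *For every $k>0$ there are constants $V\ge k$ and $\kappa,T>0$, depending only on $(M,L)$ and $k$, with the following properties.*

**(A)** *For every oriented geodesic $\Gamma$ of $\mathbb H^n$ there is a minimizer $\gamma:\mathbb R\to\mathbb H^n$, at Hausdorff distance at most $\kappa$ from $\Gamma$, such that $\gamma(\pm\infty)=\Gamma(\pm\infty)$ and*
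$$
k\le \frac{d(\gamma(a),\gamma(b))}{b-a}\le V\qquad\text{whenever } b-a\ge T. \tag{1}
$$

**(B)** *There is a compact $\phi_t$-invariant set $X\subset TM\times\mathbb R/\mathbb Z$, whose orbits lift to minimizers satisfying (1), and a continuous surjection $f:X\to T_1M$ such that*
$$
f(\phi_tz)=g_{\theta(z,t)}f(z),\qquad\text{where }\ \theta(z,0)=0,\quad k\le\partial_t\theta\le V .
$$
*In particular, $f$ is a semiconjugacy: it maps orbits onto orbits, by an increasing change of time.*

Put $k_1=1$, $k_{i+1}=V(k_i)+1$, $\kappa_i=\kappa(k_i)$ and $T_i=T(k_i)$. Then $k_i$ increases to infinity, and the average displacement in (1) lies in $[k_i,k_{i+1}]$. Thus (A) and (B) contain Theorems 1 and 3 of [BG1], which are Theorems A and B of [BG2].

### Previous work

For geodesic flows, results of this kind are due to Morse [Mo], Klingenberg [K] and Gromov [G]. An autonomous Lagrangian reduces to a Finsler metric on high energy levels [CIPP]. Bramham and de Pooter [BP] recently obtained a semiconjugacy for Reeb flows all of whose orbits are coarsely minimal. These results do not cover time-dependent Lagrangians, which have no conserved energy.

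The time-periodic theorem is due to Boyland and Golé, under the stronger assumption $L\ge c|v|^2$ with $c>0$. Their proof, sketched in [BG1] and given in [BG2], is the only one I know of. It uses minimizers with a prescribed travel time, so time saved on one part of a curve must be spent on another. Showing that these minimizers are uniform quasi-geodesics takes three steps:

1. Mather's surgery on two subintervals gives an upper bound on the speed [Ma1, proof of Proposition 4].
2. A second such surgery gives a lower bound on the displacement over certain intervals [BG2, Lemma 2.2]. This step uses superquadratic growth.
3. Further estimates extend the lower bound to all long intervals [BG2, §2.3].

The stability theorem for finite and infinite quasi-geodesics is then invoked.

### What is new

Lemma 1 below replaces all three steps by one inequality, (6). The theorem asks only for the existence of good minimizers, so we may choose those for which the estimates are immediate. We neither use nor reprove the intermediate result of [BG2] about arbitrary fast minimizers.

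The stability theorem for quasi-geodesics is not quoted either. We need only an easy part of it, proved in Lemma 2. The shorter argument also removes the superquadratic hypothesis.

The tools themselves are classical. Minimizing with free time comes from Mañé's action potential [Mn]; for time-periodic versions see [Ma2, CIS]. The new step is to use it on the universal cover, with a high price on time, in place of the surgeries. Using completeness to bound velocities follows [Ma1]. Lemma 2 is the standard projection argument, as in [T, §5.9], and the passage to the limit goes back to Morse. The averaging in Section 5 is Fuller's device [F], also used in [G, BG2].

## 2. Background

We use the following classical theorem; see [Ma1, §2]. It asserts no uniform estimate.

**Tonelli's theorem.** *For all $a<b$ and all points $x,y$ of the universal cover, there is a minimizer on $[a,b]$ from $x$ to $y$. Every minimizer is $C^1$ and solves the Euler–Lagrange equation.*

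It follows that **a $C^1$ limit of minimizers is a minimizer**. Indeed, suppose that minimizers $\gamma_j$ converge to $\gamma$ in $C^1[a,b]$, and let $\beta$ be a minimizer on $[a,b]$ with the endpoints of $\gamma$. Identify $\mathbb H^n$ with $\mathbb R^n$ by a diffeomorphism. Then $A(\gamma_j)\le A(\beta+\gamma_j-\gamma)$, and in the limit $A(\gamma)\le A(\beta)$.

For a unit speed geodesic $\Gamma$ and a point $x$, let $\Gamma(u(x))$ be the point of $\Gamma$ nearest to $x$, and let $r(x)=d(x,\Gamma)$. Both $u$ and $r$ depend continuously on $(x,\dot\Gamma(0))$. The hyperbolic metric in Fermi coordinates is $dr^2+\cosh^2r\,du^2+\sinh^2r\,d\omega^2$. This formula and the triangle inequality give
$$
|du|\le\frac1{\cosh r}\le 1,\qquad d(x,y)\le r(x)+r(y)+|u(x)-u(y)|. \tag{2}
$$

## 3. Minimizers with free integer travel time

**Lemma 1.** *For every $s>0$ there is $V\ge s$ such that any two points $x,y\in\mathbb H^n$ are joined by a minimizer $\gamma:[0,N]\to\mathbb H^n$ with*
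$$
|\dot\gamma|\le V,\qquad d(\gamma(a),\gamma(b))\ge s\,(b-a-2)\quad\text{for all } 0\le a<b\le N. \tag{3}
$$

*Proof.* Adding a constant, we may assume $L\ge0$. Choose $\varepsilon>0$ so small that $F=s+\varepsilon L$ satisfies
$$
F\le 2s\quad\text{when } |v|\le 2s. \tag{4}
$$
By positivity and superlinearity, there is $C\ge0$ such that
$$
F\ge s\quad\text{and}\quad F\ge 2|v|-C\quad\text{everywhere}. \tag{5}
$$

Among all integers $N\ge1$ and all absolutely continuous curves $\gamma:[0,N]\to\mathbb H^n$ from $x$ to $y$, minimize the cost
$$
\int_0^NF(\gamma,\dot\gamma,t)\,dt=sN+\varepsilon A(\gamma).
$$
For each $N$ the least cost is attained, by Tonelli's theorem, and is at least $sN$. So an optimal pair $(N,\gamma)$ exists, and $\gamma$ is a minimizer for $L$.

Fix $0\le a<b\le N$ and put $D=d(\gamma(a),\gamma(b))$. Choose $m\in\mathbb Z$ so that $\tau=b-a+m$ satisfies
$$
\frac D{2s}<\tau\le \frac D{2s}+1 .
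$$
Define a competitor on $[0,N+m]$ as follows. It agrees with $\gamma$ on $[0,a]$. On $[a,a+\tau]$ it runs along the geodesic from $\gamma(a)$ to $\gamma(b)$, at speed $D/\tau<2s$. On $[b+m,N+m]$ it equals $\gamma(t-m)$.

The total time $N+m\ge\tau$ is a positive integer. The cost of the last piece is unchanged by the shift, because $F$ is $1$-periodic in time. Hence optimality and (4) give
$$
\int_a^bF(\gamma,\dot\gamma,t)\,dt\ \le\ 2s\tau\ \le\ D+2s. \tag{6}
$$

Inserting $F\ge s$ into (6) gives $D\ge s(b-a-2)$, as required.

Now take $b=a+1$ and insert $F\ge2|v|-C$. If $\ell\ge D$ is the length of $\gamma|_{[a,a+1]}$, we get $2\ell-C\le\ell+2s$, that is, $\ell\le C+2s$. So every unit subinterval of $[0,N]$ contains a time at which $|\dot\gamma|\le C+2s$. The orbit of $\gamma$ in $TM\times\mathbb R/\mathbb Z$ therefore lies in
$$
\bigcup_{|t|\le1}\phi_t\big(\{|v|\le C+2s\}\big).
$$
This set is compact, by completeness, and does not depend on $x$ or $y$. Let $V$ be the maximum of $|v|$ on it. ∎

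## 4. Shadowing

Fix $k>0$ and take $V$ from Lemma 1 with $s=2k$. Define $R>0$, $\kappa$ and $T$ by
$$
\cosh R=V/k,\qquad \kappa=R+V\,(4+2R/k),\qquad T=4+2\kappa/k .
$$
Say that a minimizer $\gamma$ *follows* the geodesic $\Gamma$ if, throughout its domain,
$$
|\dot\gamma|\le V,\qquad r(\gamma)\le\kappa,\qquad u(\gamma(b))-u(\gamma(a))\ge k(b-a)\ \text{ whenever } b-a\ge T. \tag{7}
$$

**Lemma 2.** *For $j>0$, the minimizer $\gamma:[0,N]\to\mathbb H^n$ from $\Gamma(-j)$ to $\Gamma(j)$ given by Lemma 1 follows $\Gamma$.*

*Proof.* Let $(a,b)$ be a component of $\{t:r(\gamma(t))>R\}$. Then $r(\gamma)=R$ at $a$ and at $b$, and $|(u\circ\gamma)'|\le V/\cosh R=k$ in between. By (2) and (3),
$$
2k(b-a-2)\le d(\gamma(a),\gamma(b))\le 2R+k(b-a).
$$
So $b-a\le4+2R/k$. Since $|\dot\gamma|\le V$, it follows that $r(\gamma)\le\kappa$ on all of $[0,N]$.

For any $a,b\in[0,N]$ with $b-a\ge T$, (2) and (3) now give
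$$
|u(\gamma(b))-u(\gamma(a))|\ge 2k(b-a-2)-2\kappa\ge k(b-a)>0 .
$$
The set of such pairs $(a,b)$ is convex, so $u(\gamma(b))-u(\gamma(a))$ has constant sign on it. If the set is nonempty it contains $(0,N)$, where this difference is $2j>0$. ∎

**Proof of (A).** For $j=1,2,\dots$ let $\gamma_j$ be the curve of Lemma 2. After translating time by an integer, we have $u(\gamma_j(t_j))=0$ for some $t_j\in[0,1]$. Since $|(u\circ\gamma_j)'|\le V$, the domain of $\gamma_j$ contains $[t_j-j/V,\ t_j+j/V]$.

Since $d(\gamma_j(t_j),\Gamma(0))\le\kappa$ and $|\dot\gamma_j|\le V$, a subsequence of the initial conditions $(\gamma_j(t_j),\dot\gamma_j(t_j),t_j)$ converges. By continuity of the flow, the corresponding curves converge in $C^1$ on compact intervals to a curve $\gamma:\mathbb R\to\mathbb H^n$. It is a minimizer by Section 2, and (7) passes to the limit. So $\gamma$ follows $\Gamma$.

Finally, *every* minimizer $\gamma:\mathbb R\to\mathbb H^n$ that follows $\Gamma$ has the properties in (A). By (7), $u(\gamma(t))\to\pm\infty$ as $t\to\pm\infty$, so $u\circ\gamma$ maps onto $\mathbb R$. Moreover $\gamma(t)$ is within $\kappa$ of $\Gamma(u(\gamma(t)))$. This gives the Hausdorff bound and the endpoints. Inequality (1) follows from (7), because $u$ is $1$-Lipschitz. ∎

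## 5. The semiconjugacy

**Proof of (B).** For $w\in T_1\mathbb H^n$, let $\Gamma_w$ be the geodesic with $\dot\Gamma_w(0)=w$, and let $u_w$ be its projection coordinate. Then
$$
u_{g_cw}=u_w-c. \tag{8}
$$

For $z=(x,v,t_0)\in T\mathbb H^n\times\mathbb R/\mathbb Z$, let $\gamma_z(t)\in\mathbb H^n$ be the base point of $\phi_tz$. Say that $z$ *follows* $w$ if the solution $t\mapsto\gamma_z(t-t_0)$ is a minimizer that follows $\Gamma_w$. By periodicity, the choice of the real representative $t_0$ does not matter. This is a closed condition on $(z,w)$, because minimality and (7) both pass to limits.

Let $\tilde X$ be the set of all $z$ that follow some $w$. It is invariant under the flow and under deck transformations.

*Definition of $f$.* If $z$ follows $w$, then $\Gamma_w(\pm\infty)=\gamma_z(\pm\infty)$. So the vectors followed by $z$ form exactly one orbit of $g_t$. By (8), exactly one vector $w$ of this orbit satisfies
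$$
\int_0^Tu_w(\gamma_z(t))\,dt=0. \tag{9}
$$
Call it $f(z)$. The map $f$ commutes with deck transformations.

*Continuity and compactness.* The integrand in (9) vanishes somewhere in $[0,T]$. So the base points of $z$ and $f(z)$ are at distance at most $VT+\kappa$.

Suppose $z_j\in\tilde X$ and $z_j\to z$. Then the vectors $f(z_j)$ stay in a compact set. If $w$ is any of their limit points, then $z$ follows $w$ and (9) holds, so $z\in\tilde X$ and $w=f(z)$. Thus $\tilde X$ is closed and $f$ is continuous. The quotient $X$ of $\tilde X$ by the deck group is a closed subset of $\{|v|\le V\}\subset TM\times\mathbb R/\mathbb Z$, and so is compact.

*Time change.* For $z\in\tilde X$ and $w=f(z)$, put
$$
\theta(z,t)=\frac1T\int_t^{t+T}u_w(\gamma_z(t'))\,dt' .
$$
By (8) and (9), $\theta(z,0)=0$ and $f(\phi_tz)=g_{\theta(z,t)}w$. By (7) and $|du|\le1$,
$$
\partial_t\theta(z,t)=\frac{u_w(\gamma_z(t+T))-u_w(\gamma_z(t))}{T}\in[k,V].
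$$

*Surjectivity.* The last formula shows that $f$ maps the orbit of $z$ onto the whole orbit of $w$. By Section 4, every unit vector is followed by some $z$, so $f$ is onto.

Both $f$ and $\theta$ descend to $X$. The orbits in $X$ satisfy (1), by the last paragraph of Section 4. ∎

This completes the proof of the Theorem.

## 6. Two extensions

### Variable curvature

The Theorem holds on every closed negatively curved manifold. Rescale the metric so that the curvature is at most $-1$. The universal cover is still diffeomorphic to $\mathbb R^n$, and a geodesic is still determined by its endpoints at infinity. The only formula to check is $|du|\le1/\cosh r$.

The form $du$ vanishes in the radial direction. A vector $\xi$ orthogonal to that direction equals $J(r)$ for a Jacobi field $J$ along the perpendicular from $\Gamma$, with $J(0)=du(\xi)\dot\Gamma$ and $J'(0)\perp\dot\Gamma$. If $du(\xi)\ne0$, then $|J|'(0)=0$, and the curvature bound gives $|J|''\ge|J|$. Hence $|\xi|\ge|du(\xi)|\cosh r$. The rest of the proof is unchanged.

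### Twist maps

Boyland and Golé note that (A) has a version for twist maps. Our argument gives this too. Let the generating function $S:\mathbb H^n\times\mathbb H^n\to\mathbb R$ be continuous, invariant under the diagonal action of the deck group, and uniformly superlinear in $d(x,y)$. Minimizers are now sequences whose finite segments minimize $\sum S(x_i,x_{i+1})$ for given endpoints and number of steps. We regard them as curves by geodesic interpolation.

Assume $S\ge0$, and choose $F=s+\varepsilon S$ satisfying (4) and (5) with $d(x,y)$ in place of $|v|$. Minimize $\sum F$ over all finite sequences between two given points. The minimum exists because, for bounded cost, (5) bounds both the number and the size of the steps.

Comparison with $\lfloor D/(2s)\rfloor+1$ equal geodesic steps gives (6), with a sum in place of the integral, for integers $a<b$. As before, all steps have length at most $V=C+2s$, and (3) holds at integer times. At real times it then holds with $c=2+2V/s$ in place of $2$.

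Section 4 now applies with $2c$ in place of $4$ in the definitions of $\kappa$ and $T$. The limit is taken pointwise by a diagonal argument, and it is a minimizer because $S$ is continuous.

## References

[BG1] P. Boyland and C. Golé, *Dynamical stability in Lagrangian systems*, Stony Brook IMS preprint 1996/1b, arXiv:math/9601213.

[BG2] P. Boyland and C. Golé, *Lagrangian systems on hyperbolic manifolds*, Ergodic Theory Dynam. Systems 19 (1999), 1157–1173. Numbering refers to arXiv:math/9601212.

[BP] B. Bramham and J. S. de Pooter, *Rigidity of coarsely minimal Reeb flows*, arXiv:2606.20468.

[CIPP] G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain, *Lagrangian graphs, minimizing measures and Mañé's critical values*, Geom. Funct. Anal. 8 (1998), 788–809.

[CIS] G. Contreras, R. Iturriaga and H. Sánchez-Morgado, *Weak solutions of the Hamilton–Jacobi equation for time periodic Lagrangians*, arXiv:1307.0287.

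[F] F. B. Fuller, *On the surface of section and periodic trajectories*, Amer. J. Math. 87 (1965), 473–480.

[G] M. Gromov, *Three remarks on geodesic dynamics and fundamental group*, Enseign. Math. 46 (2000), 391–402.

[K] W. Klingenberg, *Geodätischer Fluss auf Mannigfaltigkeiten vom hyperbolischen Typ*, Invent. Math. 14 (1971), 63–82.

[Ma1] J. N. Mather, *Action minimizing invariant measures for positive definite Lagrangian systems*, Math. Z. 207 (1991), 169–207.

[Ma2] J. N. Mather, *Variational construction of connecting orbits*, Ann. Inst. Fourier 43 (1993), 1349–1386.

[Mn] R. Mañé, *Lagrangian flows: the dynamics of globally minimizing orbits*, Bol. Soc. Brasil. Mat. 28 (1997), 141–153.

[Mo] M. Morse, *A fundamental class of geodesics on any closed surface of genus greater than one*, Trans. Amer. Math. Soc. 26 (1924), 25–60.

[T] W. P. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, 1979.
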